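\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{re}[teo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{Sharp distance of attractors for thin domains\\ without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract:}
We compare the attractor of a dissipative reaction-diffusion equation in a $d$-dimensional channel of thickness $\eps$ with the attractor of its one dimensional limit. With no hypothesis on the equilibria, we prove that the rescaled $L^2$ distance of the attractors is attained at the equilibria, up to a constant factor and an error $O(\eps^2)$. For hyperbolic equilibria, either the attractors coincide, or their $H^1$ distance is asymptotic to $\Lambda\eps^{(d+1)/2}$, with an explicit $\Lambda>0$, and their $L^2$ distance has exact order $\eps^{(d+3)/2}$. Examples show that the contribution of the equilibria cannot be omitted.\par}

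\section{Introduction}

This paper determines how far the attractor of a reaction-diffusion equation in a thin channel is from the attractor of the limit equation. The channel $Q_\eps\subset\R^d$ has length one, and its cross section at $x$ is $\eps\Gamma_x$. The equation is
\begin{equation}\label{thin}
u_t-\Delta u+\mu u=f(u)\quad\text{in }Q_\eps,\qquad \partial u/\partial\nu=0\quad\text{on }\partial Q_\eps,
\end{equation}
with $\mu>0$ and $f$ dissipative. With $g(x)=|\Gamma_x|$, its limit as $\eps\to0$ is
\begin{equation}\label{limit}
u_t-\tfrac1g(gu_x)_x+\mu u=f(u)\quad\text{in }(0,1),\qquad u_x(0)=u_x(1)=0.
\end{equation}
We write $\A_\eps,\A_0$ for the attractors and $\E_\eps,\E_0$ for the sets of equilibria.

The comparison of these systems goes back to Hale and Raugel \cite{HR}. The closest earlier result, and the best rate we know of, is due to Arrieta and Santamar\'ia \cite{AS}: if all equilibria of \eqref{limit} are hyperbolic, then
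\begin{equation}\label{old}
\dist_{H^1(Q_\eps)}(\A_0,\A_\eps)\le C\eps^{\frac{d+1}2}|\log\eps|.
\end{equation}
Their proof combines inertial manifolds and shadowing with the Morse--Smale property of \eqref{limit}, proved in \cite{He85,An86}. The method is applied to other singular perturbations in \cite{CP}, and shadowing is extended to Hilbert spaces in \cite{ACT}. Rates for channels with a peak are obtained in \cite{TLP}. All these rates rest on hyperbolicity. Higher order approximations on finite time intervals are constructed in \cite{KS}. For nonhyperbolic attractors, such as that of the Chafee--Infante problem at a bifurcation value, Kostin \cite{Ko95,Ko98} studied lower semicontinuity and rates of attraction.

We make no assumption on the equilibria, which may be degenerate or form continua. Let $\eta(\eps)$ be the largest rescaled $L^2$ distance from an equilibrium of one problem to the attractor of the other. This is an obvious lower bound for the distance of the attractors, and we show that it is essentially an upper bound too. For instance, if the channel is not a straight cylinder and \eqref{limit} has a nonconstant equilibrium, then Theorem \ref{main} gives
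\[
\dist_{H^1(Q_\eps)}(\A_0,\A_\eps)\asymp\eps^{\frac{d-1}2}\big(\eps+\eta(\eps)\big),\qquad
\dist_{L^2(Q_\eps)}(\A_0,\A_\eps)\asymp\eps^{\frac{d-1}2}\big(\eps^2+\eta(\eps)\big).
\]
Here $\asymp$ means that the quotient lies between two positive constants. Under the hypothesis of \cite{AS} we have $\eta(\eps)=O(\eps^2)$, and we replace \eqref{old} by an asymptotic formula with an explicit constant.

The proof uses neither inertial manifolds nor shadowing. We follow the distance from an orbit of one system to the attractor of the other. The vector that realizes this distance is normal to that attractor. Near an equilibrium, Sturm theory forces normal vectors into the contracting directions, except on strong unstable manifolds. In the exceptional case, a barrier argument produces an equilibrium at a comparable distance.

The paper is organized as follows. Section \ref{s2} contains the notation and the statements, and Section \ref{s3} recalls some one dimensional theory. Sections \ref{s4} and \ref{s5} compare the linear parts and the time one maps. Section \ref{s6} describes the normal vectors of the attractors, and Section \ref{s7} proves the main results. Appendix \ref{appA} constructs the center manifolds we use, and Appendix \ref{appB} gives two examples.

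\section{Setting of the problem and main results}\label{s2}

The setting is that of \cite{AS}. Let $d\ge2$, let $B$ be the unit ball of $\R^{d-1}$, and let
\[
Q=\{(x,\y):0<x<1,\ \y\in\Gamma_x\},\qquad Q_\eps=\{(x,\eps\y):(x,\y)\in Q\}.
\]
Here $\Gamma_x=\mathbf L_x(B)$, and $(x,\mathbf z)\mapsto(x,\mathbf L_x(\mathbf z))$ is a $C^1$ diffeomorphism of $[0,1]\times\overline B$ onto $\overline Q$. The function $f$ is $C^2$, its derivative has polynomial growth, and $f(s)s\le0$ for $|s|\ge s_0$. All the attractors lie in $\{|u|\le s_0\}$. They do not change if $f$ is cut off outside $[-s_0-1,s_0+1]$, see \cite[Section 2]{AS}. We therefore assume $|f|+|f'|+|f''|\le K$.

We rescale $Q_\eps$ to $Q$ and work in $H=L^2(Q)$, with norm $\|\cdot\|$ and product $(\cdot,\cdot)$. Put
\[
\|u\|_\eps^2=\int_Qu_x^2+\eps^{-2}|\nabla_\y u|^2+u^2,\qquad
a_\eps(u,\phi)=\int_Qu_x\phi_x+\eps^{-2}\nabla_\y u\cdot\nabla_\y\phi+\mu u\phi .
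\]
The norms of $L^2(Q_\eps)$ and $H^1(Q_\eps)$ become $\eps^{\frac{d-1}2}\|\cdot\|$ and $\eps^{\frac{d-1}2}\|\cdot\|_\eps$. Let $H_0\subset H$ consist of the functions of $x$ alone. On $H_0$ the norm $\|\cdot\|_\eps$ does not depend on $\eps$, and we use it also for $\eps=0$. The orthogonal projection onto $H_0$ is the average $Mu=g^{-1}\int_{\Gamma_x}u\,d\y$.

Let $A_\eps$ be the operator in $H$ defined by $a_\eps$ on $H^1(Q)$, and $A_0$ the operator in $H_0$ defined by its restriction to $H^1(0,1)$. Then \eqref{thin} and \eqref{limit} read $u_t+A_\eps u=f(u)$, $0\le\eps\le\eps_0$. The number $\eps_0>0$ is reduced when necessary, and $C,c>0$ denote constants independent of $\eps$.

We write $\dist$ for the symmetric Hausdorff distance and set
\[
\delta(X,X')=\sup_{u\in X}\inf_{u'\in X'}\|u-u'\|,\qquad
\eta(\eps)=\max\{\delta(\E_\eps,\A_0),\ \delta(\E_0,\A_\eps)\}.
\]
Both $\dist_H(\E_0,\E_\eps)$ and $\dist_H(\A_0,\A_\eps)$ are at least $\eta(\eps)$.

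Next we define the constant in the asymptotic formula. Let $\mathbf n$ be the outer unit normal of $\Gamma_x$ in $\R^{d-1}$, and let $V=\partial_x\mathbf L_x\cdot\mathbf n$ be the normal velocity of $\partial\Gamma_x$. Let $\chi(x,\cdot)\in H^1(\Gamma_x)$ be the function of mean zero such that
\begin{equation}\label{cell}
\int_{\Gamma_x}\nabla_\y\chi\cdot\nabla_\y\phi=\int_{\partial\Gamma_x}V\phi\qquad\text{for all $\phi\in H^1(\Gamma_x)$ of mean zero.}
\end{equation}
Pulled back to $B$, this problem depends continuously on $x$. We set
\[
\beta(x)=\int_{\Gamma_x}|\nabla_\y\chi|^2,\qquad
\Lambda=\max_{v\in\A_0}\Big(\int_0^1\beta(x)\,v'(x)^2\,dx\Big)^{1/2}.
\]

\begin{re}\label{Lpos}
The function $\beta$ is continuous, and $\beta(x)=0$ only if $V=0$ on $\partial\Gamma_x$. By uniqueness for ordinary differential equations, a nonconstant equilibrium of \eqref{limit} is not constant on any interval. Hence $\Lambda>0$ if $V\not\equiv0$ and there is a nonconstant equilibrium. For centered balls of radius $r(x)$ one finds $\nabla_\y\chi=r'\y/r$ and $\beta=\frac{d-1}{d+1}\,g\,r'^2$. In that case the corrector appears in the formal expansion of \cite[Section 4]{AS}, and $\beta/g$ is Zwanzig's correction to the diffusion coefficient \cite{Zw}.
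\end{re}

\begin{teo}\label{main}
With no hypothesis on the equilibria, the following hold for $0<\eps\le\eps_0$.
\begin{itemize}
\item[(i)] Each semidistance is controlled by the equilibria:
\[
\delta(\A_\eps,\A_0)\le C\big(\eps^2+\delta(\E_\eps,\A_0)\big),\qquad
\delta(\A_0,\A_\eps)\le C\big(\eps^2+\delta(\E_0,\A_\eps)\big).
\]
\item[(ii)] As $\eps\to0$,
\[
\big|\eps^{-\frac{d-1}2}\dist_{H^1(Q_\eps)}(\A_0,\A_\eps)-\Lambda\eps\big|\le C\eta(\eps)+o(\eps).
\]
\item[(iii)] If $\Lambda>0$, then
\[
\dist_{H^1(Q_\eps)}(\A_0,\A_\eps)\asymp\eps^{\frac{d-1}2}(\eps+\eta(\eps)),\quad
\dist_{L^2(Q_\eps)}(\A_0,\A_\eps)\asymp\eps^{\frac{d-1}2}(\eps^2+\eta(\eps)).
\]
\end{itemize}
\end{teo}

In particular, the rescaled attractors converge whenever the sets of equilibria do. In the situation of \cite{AS} we obtain the following.

\begin{cor}\label{hyp}
Assume that all equilibria of \eqref{limit} are hyperbolic. If $\Lambda=0$, then $\A_\eps=\A_0$ for small $\eps$. If $\Lambda>0$, then
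\[
\dist_{H^1(Q_\eps)}(\A_0,\A_\eps)=(\Lambda+o(1))\,\eps^{\frac{d+1}2},\qquad
\dist_{L^2(Q_\eps)}(\A_0,\A_\eps)\asymp\eps^{\frac{d+3}2}.
\]
\end{cor}

Degenerate equilibria can be treated by shooting. Let $U(\cdot\,;\alpha)$ solve $-\frac1g(gU')'+\mu U=f(U)$ with $U(0)=\alpha$, $U'(0)=0$, and put $S(\alpha)=U'(1;\alpha)$. The equilibria of \eqref{limit} correspond to the zeros of $S$, and the hyperbolic ones to the simple zeros.

\begin{cor}\label{deg}
Assume that $|S(\alpha)|\ge c|\alpha-\alpha_0|^m$ near each zero $\alpha_0$ of $S$, where $m\ge1$. Then $\delta(\A_\eps,\A_0)\le C\eps^{2/m}$. If moreover $S$ changes sign at each zero that corresponds to a nonconstant equilibrium, then $\eta(\eps)\le C\eps^{2/m}$ and
\[
\dist_{H^1(Q_\eps)}(\A_0,\A_\eps)\le C\eps^{\frac{d-1}2}(\eps+\eps^{2/m}).
\]
\end{cor}

The first assumption holds for some $m$ if the original $f$ is real analytic, since $S$ is then analytic near its zeros and these form a compact set. Finally, the term $\eta(\eps)$ is needed.

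\begin{prop}\label{examples}
(a) For each odd $m\ge3$ there are a channel and a polynomial $f$ of degree $m$ for which $\eta(\eps)\to0$ but $\eta(\eps)\ge c\,\eps^{2/(m-1)}$.

(b) There are a planar channel with smooth walls and a smooth $f$ for which $\eta(\eps)\ge c$.
\end{prop}

\section{Some previous results on one dimensional equations}\label{s3}

Let $z(w)$ be the number of sign changes of a continuous function $w$ on $[0,1]$. It is lower semicontinuous with respect to $L^2$ convergence. We use two classical facts.

\medskip\noindent{\bf (P1)} For bounded $b(x)$, the operator $-A_0+b$ has simple eigenvalues $\sigma_1>\sigma_2>\dots$, and $-\sigma_m$ grows like $m^2$. The $m$-th eigenfunction has $m-1$ zeros in $[0,1]$, all interior and simple.

\medskip\noindent{\bf (P2)} If $b(t,x)$ is bounded and continuous and $w_t+A_0w=bw$, then $z(w(t))$ is nonincreasing, see \cite{Ma,An88}. (By lower semicontinuity, this passes from smooth coefficients to ours by approximation.)

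\medskip
We also need the usual cone property associated with a spectral gap.

\begin{lem}\label{cone}
Let $w_t+A_0w=bw$, $|b|\le K$ and $w(0)\ne0$. There is an orthogonal projection $\Pi$ of finite rank such that $\|\Pi w(t)\|>\|(I-\Pi)w(t)\|$ for all $t\ge0$. In particular $w(t)\ne0$.
\end{lem}

\begin{proof}
Let $\Pi$ be the spectral projection of $A_0$ below a gap of length at least $2K$, with midpoint $\bar\lambda$. Put $q=\|\Pi w\|^2-\|(I-\Pi)w\|^2$. By (P1) the gap can be chosen so high that $q(0)>0$. The equation gives $\dot q\ge-2\bar\lambda q$.
\end{proof}

\section{Estimates of the elliptic part}\label{s4}

Let $Y=\{\phi\in H:\nabla_\y\phi\in L^2,\ M\phi=0\}$, with norm $\|\nabla_\y\phi\|$. For $v\in H^1(0,1)$ and $\phi\in Y$ put
\[
\ell_v(\phi)=\int_0^1v'(x)\int_{\partial\Gamma_x}V\phi\,dS\,dx=\int_Q\nabla_\y(v'\chi)\cdot\nabla_\y\phi .
\]
The Poincar\'e and trace inequalities hold uniformly in the sections. Hence $\|\phi\|\le C\|\nabla_\y\phi\|$ and $|\ell_v(\phi)|\le C\|v'\|\,\|\nabla_\y\phi\|$. For $u\in H^1(Q)$ the divergence theorem gives
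\[
\frac d{dx}\int_{\Gamma_x}u=\int_{\Gamma_x}u_x+\int_{\partial\Gamma_x}Vu .
\]
Thus $g\in C^1$ and $M$ preserves $H^1(Q)$. Approximating by smooth functions on $(0,1)\times B$ and subtracting averages, we see that $Y\cap H^1(Q)$ is dense in $Y$. For $v\in H^1(0,1)$ and $w\in Y\cap H^1(Q)$ we also get
\begin{equation}\label{split}
a_\eps(v,w)=-\ell_v(w),\qquad |a_\eps(v,w)|\le C\eps\|v\|_\eps\|w\|_\eps,\qquad \|w\|\le C\eps\|w\|_\eps,
\end{equation}
and consequently
\begin{equation}\label{orth}
\|v+w\|_\eps^2\ge(1-C\eps)\big(\|v\|_\eps^2+\|w\|_\eps^2\big).
\end{equation}

\begin{prop}\label{lin}
We have $\|A_\eps^{-1}-A_0^{-1}M\|\le C\eps^2$. Moreover, let $\Delta_\eps(t)=\ex^{-tA_\eps}-\ex^{-tA_0}M$ and $k_\eps(t)=\eps^2t^{-1/2}+\ex^{-ct/\eps^2}$. Then, for $0<t\le1$,
\[
\|\Delta_\eps(t)h\|\le Ck_\eps(t)\|h\|,\qquad \|M\Delta_\eps(t)h\|_\eps\le C\eps^{3/2}t^{-7/8}\|h\|.
\]
\end{prop}

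\begin{proof}
Let $A_\eps^\perp$ be the operator in $H_0^\perp$ defined by $a_\eps$ on $Y\cap H^1(Q)$. By \eqref{split}, $A_\eps^\perp\ge c\eps^{-2}$. Let $\zeta=0$ or $|\arg\zeta|\le3\pi/4$. Then $|a_\eps(u,\bar u)+\zeta\|u\|^2|\ge c(\|u\|_\eps^2+|\zeta|\|u\|^2)$. Write
\[
(\zeta+A_\eps)^{-1}h=v+w,\qquad v_0=(\zeta+A_0)^{-1}Mh,\qquad w_0=(\zeta+A_\eps^\perp)^{-1}(I-M)h,
\]
with $v\in H_0$ and $Mw=0$. Coercivity, \eqref{split} and \eqref{orth} give $\|v\|_\eps\le C(1+|\zeta|)^{-1/2}\|h\|$ and $\|w_0\|_\eps\le C\eps\|h\|$.

The difference $w-w_0$ solves the resolvent equation of $A^\perp_\eps$ with right side $-a_\eps(v,\cdot)$. So $\|w-w_0\|_\eps\le C\eps\|v\|_\eps$, and in particular $\|w\|_\eps\le C\eps\|h\|$. Likewise, $v-v_0$ solves the resolvent equation of $A_0$ with right side $-a_\eps(w,\cdot)$. Using \eqref{split} again,
\[
\|v-v_0\|_\eps\le C\eps^2\|h\|,\qquad \|v-v_0\|+\|w-w_0\|\le C\eps^2(1+|\zeta|)^{-1/2}\|h\|.
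\]
Since $\|w_0\|\le C\eps^2\|h\|$, the case $\zeta=0$ gives the first assertion. Integrating against $\ex^{\zeta t}$ along $\arg\zeta=\pm3\pi/4$ gives
\[
\|\Delta_\eps(t)-\ex^{-tA_\eps^\perp}(I-M)\|\le C\eps^2t^{-1/2},\qquad \|M\Delta_\eps(t)h\|_\eps\le C\eps^2t^{-1}\|h\|.
\]
The first bound yields the second assertion. For the third, interpolate the last bound with the smoothing estimate $\|M\Delta_\eps(t)h\|_\eps\le Ct^{-1/2}\|h\|$.
\end{proof}

Note that $\int_0^1k_\eps\le C\eps^2$. This is why no logarithm appears below.

\begin{lem}\label{corr}
Let $A_\eps u=h$, $v=Mu$ and $w=u-v$. Then $\|w\|_\eps\le C\eps(\|v'\|+\|h-Mh\|)$. Suppose that, along a sequence $\eps\to0$, we have $v\to v_0$ in $H^1(0,1)$ and $\|h-Mh\|\to0$. Then
\[
\eps^{-2}w\rightharpoonup v_0'\chi\quad\text{in }Y,\qquad \eps^{-2}\|w\|_\eps^2\to\int_0^1\beta\,v_0'^2 .
\]
\end{lem}

\begin{proof}
For $\phi\in Y\cap H^1(Q)$ we have $a_\eps(w,\phi)=\ell_v(\phi)+(h-Mh,\phi)$. The choice $\phi=w$ gives the bound. Along the sequence, $\eps^{-2}w$ is therefore bounded in $Y$, while $w$ and $w_x$ tend to zero in $H$. Any weak limit $W$ satisfies $\int_Q\nabla_\y W\cdot\nabla_\y\phi=\ell_{v_0}(\phi)$, so $W=v_0'\chi$. Finally, $\phi=\eps^{-2}w$ gives $\eps^{-2}a_\eps(w,w)\to\ell_{v_0}(v_0'\chi)=\int_0^1\beta v_0'^2$, and $\|w\|=O(\eps^2)$.
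\end{proof}

\section{Analysis of the nonlinear semigroups}\label{s5}

For $\eps>0$, let $T_\eps:H\to H$ be the time one map. Let $T_0:H\to H$ be the projection $M$ followed by the time one map of \eqref{limit}. In both cases, $\A_\eps$ is the set of points with a bounded backward orbit under $T_\eps$. The systems are gradient, so the fixed points of $T_\eps$ are the equilibria. See \cite{He81,Ha} for this general theory.

\begin{lem}\label{maps}
The maps $T_\eps$, $0\le\eps\le\eps_0$, are $C^1$ and satisfy
\[
\|T_\eps u-T_\eps\tilde u\|_\eps+\|DT_\eps(u)-DT_\eps(\tilde u)\|\le C\|u-\tilde u\|,\qquad \|DT_\eps(u)w\|_\eps\le C\|w\|.
\]
The set $\{DT_0(u)w:u\in H,\ \|w\|\le1\}$ is relatively compact in $C^1[0,1]$. For $u$ in a bounded subset of $H$,
\[
\|T_\eps u-T_0u\|+\|DT_\eps(u)-DT_0(u)\|\le C\eps^2,\qquad \|MT_\eps u-T_0u\|_\eps\le C\eps^{3/2}.
\]
\end{lem}

\begin{proof}
For $|b|\le K$, let $W_\eps^b(t,s)$ be the evolution operator of $w_t+A_\eps w=bw$. When $\eps=0$ we take $b$ independent of $\y$ and compose with $M$. Variation of constants shows that $W_\eps^b(1,0)$ is uniformly bounded from $H$ to the norm $\|\cdot\|_\eps$. It also shows that $W_0^b(1,0)$ is uniformly bounded into $D(A_0^{7/8})$, which embeds compactly in $C^1$.

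By comparison, $|W_\eps^b(t,s)h|\le\ex^{K(t-s)}W^0_\eps(t,s)|h|$. Since $a_\eps\ge a_1$, Nash's inequality in the Lipschitz domain $Q$ holds for $a_\eps$ with a uniform constant. So $W_\eps^b(t,s)$ is uniformly bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$ when $\frac12\le t-s\le1$, see \cite[Section 2.4]{Da}. In the identity
\[
W_\eps^b(1,0)-W_\eps^{\tilde b}(1,0)=\int_0^1W_\eps^b(1,s)\,(b-\tilde b)(s)\,W_\eps^{\tilde b}(s,0)\,ds
\]
we use the first bound for $s\le\frac12$ and the second for $s\ge\frac12$. This gives
\begin{equation}\label{pot}
\|W_\eps^b(1,0)-W_\eps^{\tilde b}(1,0)\|\le C\int_0^1\|b(s)-\tilde b(s)\|\,ds .
\end{equation}
The difference of two solutions $u(t),\tilde u(t)$ solves the linear equation with $b=\int_0^1f'(u+\theta(\tilde u-u))\,d\theta$. Hence \eqref{pot} shows that $T_\eps$ is differentiable, that $DT_\eps(u)=W_\eps^{f'(u(\cdot))}(1,0)$, and that $DT_\eps$ is uniformly Lipschitz. This proves the first two assertions.

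Let $u_\eps(t)$ and $u_0(t)$ be the solutions starting at $u$ and $Mu$. Then
\[
u_\eps(t)-u_0(t)=\Delta_\eps(t)u+\int_0^t\Delta_\eps(t-s)f(u_\eps)\,ds+\int_0^t\ex^{-(t-s)A_0}M\big(f(u_\eps)-f(u_0)\big)\,ds .
\]
Proposition \ref{lin} and Gronwall's inequality give $\|u_\eps(t)-u_0(t)\|\le Ck_\eps(t)$ on $(0,1]$, and $k_\eps(1)\le C\eps^2$. Applying $M$ to the formula gives the bound $C\eps^{3/2}$, because $\int_0^1(1-s)^{-1/2}k_\eps(s)\,ds\le C\eps^2$. The same Gronwall argument for the linear equation with $b=f'(u_0)$ gives $\|W_\eps^b(1,0)-W_0^b(1,0)\|\le C\eps^2$. Finally, $\|DT_\eps(u)-W_\eps^b(1,0)\|\le C\int_0^1k_\eps\le C\eps^2$ by \eqref{pot}.
\end{proof}

An \emph{orbit in $\A_\eps$} is a solution $u:\R\to\A_\eps$. We write $u_j=u(j)$ and $\dot u_j=u_t(j)$, so that $\dot u_{j+1}=DT_\eps(u_j)\dot u_j$. In the next lemma and in Section \ref{s6}, the value $\eps=0$ is allowed.

\begin{lem}\label{orb}
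(a) Every orbit in $\A_\eps$ satisfies $\delta(u_j,\E_\eps)\to0$ as $j\to\pm\infty$, and
\[
\|u_j\|_\eps+\|\dot u_j\|_\eps+\sum_i\|u_{i+1}-u_i\|^2\le C,\quad
\|u_{j+1}-u_j\|\le C\|\dot u_j\|,\quad \|\dot u_{j+1}\|^2\le C\|u_j-u_{j-1}\|.
\]

(b) Let $\eps_n\to0$ and let $u^n$ be orbits in $\A_{\eps_n}$. A subsequence converges in $H$, at each integer time, to an orbit in $\A_0$. If $u_0^n\to e\in\E_0$, then $u_j^n\to e$ and $\dot u_j^n\to0$ for every $j\in\Z$.

(c) For each $\sigma>0$ there is $\sigma'>0$ such that $\eps\le\sigma'$ and $\|u_{j+1}-u_j\|\le\sigma'$ imply $\delta(u_j,\E_0)\le\sigma$.
\end{lem}

\begin{proof}
The formula $u(t)=\int_0^\infty\ex^{-sA_\eps}f(u(t-s))\,ds$ bounds $\|u(t)\|_\eps$. The energy $\frac12a_\eps(u,u)-\int_Q\int_0^uf$ decreases at the rate $\|u_t\|^2$. On $\A_\eps$ it is uniformly bounded and uniformly Lipschitz for $\|\cdot\|_\eps$. Hence $\int_\R\|u_t\|^2\le C$ and
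\[
\int_j^{j+1}\|u_t\|^2\le C\|u_{j+1}-u_j\|_\eps\le C\|u_j-u_{j-1}\|.
\]
Also $\|u_t(t)\|\le\ex^{K(t-s)}\|u_t(s)\|$ for $t\ge s$. These facts, Lemma \ref{maps} and LaSalle's principle give (a).

The first part of (b), and (c), follow from the compactness of $H^1(Q)\subset H$ and Lemma \ref{maps}. By Lemma \ref{cone}, $T_0$ is injective on $H_0$. So the only orbit through $e$ is constant, and the rest of (b) follows from (a).
\end{proof}

\section{Normal vectors to the attractors}\label{s6}

A vector $\xi\in H$ is \emph{normal} to a compact set $X$ at $a\in X$ if $(\xi,a'-a)\le o(\|a'-a\|)$ as $a'\to a$ in $X$. A normal is orthogonal to the velocity at $a$ of any differentiable curve in $X$ passing through $a$. If $a$ minimizes on $X$ a function $J$ that is differentiable at $a$, then $-\nabla J(a)$ is normal.

We first obtain an exponential separation that is uniform in $\eps$. For one dimensional equations this is the theory of Floquet bundles of \cite{CLM}. The argument below combines the use of the zero number in \cite{He85,An86} with the compactness method of \cite{SS}.

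Fix $m\ge1$ and $\theta\in(0,1)$. For $u\in H$, let $\sigma_i(u)$ be the eigenvalues of $-A_0+f'(Mu)$, and put
\[
\omega_m(u)=\exp\big(\theta\sigma_m(u)+(1-\theta)\sigma_{m+1}(u)\big),\qquad B_\eps(u)=\omega_m(u)^{-1}DT_\eps(u).
\]
By the min-max principle, $\omega_m$ is continuous and lies between two positive constants. For $e\in\E_0$, the operator $B_0(e)$ is selfadjoint. It has $m$ eigenvalues greater than $1$, whose eigenfunctions span a space $E^m(e)$, and the rest of its spectrum lies in $[0,1)$. Along an orbit $u$ in $\A_\eps$ we consider
\begin{equation}\label{wl}
v_{j+1}=B_\eps(u_j)v_j .
\end{equation}

\begin{lem}\label{nobdd}
For $\eps=0$, equation \eqref{wl} has no nonzero bounded solution on $\Z$.
\end{lem}

\begin{proof}
Let $v$ be one. Up to positive factors, $v_j$ is the value at time $j$ of a solution of $w_t+A_0w=f'(u)w$. So $v_j\ne0$ for all $j$, and $z(v_j)$ is nonincreasing.

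Choose $j_n\to-\infty$ with $\|v_{j_n}\|\ge\frac12\sup_{j\le j_n}\|v_j\|$. Along a subsequence, $u_{j_n}\to e\in\E_0$ and $v_{j_n+i}/\|v_{j_n}\|\to\bar v_i$ in $C^1$ for all $i\le0$. The limit is a nonzero bounded backward orbit of $B_0(e)$, so it lies in $E^m(e)$. As $i\to-\infty$, $\bar v_i/\|\bar v_i\|$ tends in $C^1$ to an eigenfunction with at most $m-1$ zeros, all interior and simple. Fixing $i$ very negative and letting $n\to\infty$, we conclude that $z(v_j)\le m-1$ for all $j$.

Now choose $j_n\to+\infty$ with $\|v_{j_n}\|\ge\frac12\sup_{j\ge j_n}\|v_j\|$. Along a subsequence, $u_{j_n}\to e'\in\E_0$, and $v_{j_n+i}/\|v_{j_n}\|\to\bar v_i$ weakly for $i=0$ and strongly for $i\ge1$. Lemma \ref{cone} gives $\bar v_0\ne0$. The limit is a bounded forward orbit of $B_0(e')$ in $H_0$, so it is orthogonal to $E^m(e')$. Hence $\bar v_i/\|\bar v_i\|$ tends to an eigenfunction with at least $m$ sign changes. This contradicts the lower semicontinuity of $z$.
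\end{proof}

\begin{lem}\label{maxp}
For small $\eps$, every bounded solution of \eqref{wl} on an interval $[j_0,j_1]$ or $(-\infty,j_1]$ is bounded by $C$ times its largest norm at the finite endpoints. The constant does not depend on the orbit or on the interval.
\end{lem}

\begin{proof}
Otherwise there are $\eps_n\to0$, orbits $u^n$ and solutions $v^n$ with supremum $1$ whose values at the endpoints tend to zero. After a shift, $\|v_0^n\|\ge\frac12$. Extend $v^n$ by zero, so that $v_{j+1}^n-B_{\eps_n}(u_j^n)v_j^n\to0$ for each $j$. Along a subsequence, $B_{\eps_n}(u_j^n)$ converges in norm to the compact operator $B_0(u_j)$, where $u$ is an orbit in $\A_0$. A further subsequence of $v^n_j$ therefore converges strongly for each $j$. The limit contradicts Lemma \ref{nobdd}.
\end{proof}

Define $\Omega_j$ for $j\le0$ by $\Omega_0=1$ and $\Omega_{j+1}=\omega_m(u_j)\Omega_j$. Let $\U^m$ be the space of sequences $(w_j)_{j\le0}$ such that
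\[
w_{j+1}=DT_\eps(u_j)w_j,\qquad \sup_j\|w_j\|/\Omega_j<\infty .
\]
Lemma \ref{maxp} gives $\|w_j\|\le C\Omega_j\|w_0\|$ on $\U^m$. So $\U^m$ is isomorphic to $U^m=\{w_0:w\in\U^m\}$. We put $\U^0=\{0\}$ and $U^0=\{0\}$. Since $\omega_{m+1}<\omega_m$, we have $\U^m\subset\U^{m+1}$.

\begin{lem}\label{tang}
For small $\eps$ and every orbit $u$ in $\A_\eps$, we have $\dim U^m=m$. If $(\Omega_j)$ is bounded, then every normal to $\A_\eps$ at $u_0$ is orthogonal to $U^m$. If $(\Omega_j)$ is unbounded, then $\dot u=(\dot u_j)_{j\le0}$ belongs to $\U^m$.
\end{lem}

\begin{proof}
We claim that the operator $(\mathcal Dv)_j=v_{j+1}-B_\eps(u_j)v_j$, $j<0$, acting between spaces of bounded sequences, is onto and has a kernel of dimension $m$.

Given $\sigma>0$, Lemma \ref{orb} provides, for small $\eps$, an integer $j_0<0$ and points $e_j\in\E_0$ with $\|u_j-e_j\|\le\sigma$ and $\|e_j-e_{j-1}\|\le3\sigma$ for $j\le j_0$. Let $P_j$ be the orthogonal projection onto $E^m(e_j)$, and put
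\[
\tilde B_j=P_{j+1}B_0(e_j)P_j+(I-P_{j+1})B_0(e_j)(I-P_j),\qquad j<j_0.
\]
Since $\E_0$ is compact, the spectra of the operators $B_0(e)$ stay away from $1$, and the projections are uniformly continuous in $e$. Thus, for small $\sigma$, $\tilde B_j$ maps the range of $P_j$ onto that of $P_{j+1}$ with uniform expansion. It also maps $\ker P_j$ into $\ker P_{j+1}$ with uniform contraction. Solving the first component backward and the second forward by geometric series, we see that
\[
(v_j)_{j\le j_0}\mapsto\big((v_{j+1}-\tilde B_jv_j)_{j<j_0},\ P_{j_0}v_{j_0}\big)
\]
is an isomorphism with uniformly bounded inverse. Now $\sup_{j<j_0}\|\tilde B_j-B_\eps(u_j)\|$ is small when $\sigma$ and $\eps$ are. So the map remains an isomorphism with $B_\eps(u_j)$ in place of $\tilde B_j$. Solving forward from $j_0$ to $0$ proves the claim, and $\dim U^m=m$.

If $(\Omega_j)$ is bounded, Lemma \ref{maps} shows that
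\[
\Phi(v)_j=v_{j+1}-\Omega_{j+1}^{-1}\big(T_\eps(u_j+\Omega_jv_j)-T_\eps(u_j)\big)
\]
is a $C^1$ map on bounded sequences, with $D\Phi(0)=\mathcal D$. By the implicit function theorem, its zeros near $0$ form a $C^1$ manifold tangent to $\ker\mathcal D$. Each zero gives a bounded backward orbit, so $u_0+v_0\in\A_\eps$. Hence every vector of $U^m$ is the velocity of a curve in $\A_\eps$ through $u_0$.

If $(\Omega_j)$ is unbounded, the solution $\dot u_j/\Omega_j$ of \eqref{wl} tends to zero along a sequence $j\to-\infty$. It is then bounded, by Lemma \ref{maxp}.
\end{proof}

Now fix $e\in\E_0$ and put $L=DT_0(e)$. Split $H=E^u\oplus E^c\oplus E^s$ orthogonally, according to the spectrum of $L$ in $(1,\infty)$, $\{1\}$ and $[0,1)$. By (P1), $\dim E^c\le1$. Let $P^u$ and $P^{cu}$ be the projections onto $E^u$ and $E^u\oplus E^c$. Fix $\lambda<1$ strictly larger than $\|L|_{E^s}\|$ and $\|(L|_{E^u})^{-1}\|$.

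\begin{prop}\label{normal}
For each $\kappa>0$ there is $r_\kappa>0$ with the following property. Let $0\le\eps\le r_\kappa$, let $u$ be an orbit in $\A_\eps$ with $\|u_0-e\|\le r_\kappa$, and let $\xi$ be normal to $\A_\eps$ at $u_0$. Then $\|P^u\xi\|\le\kappa\|\xi\|$, and at least one of the following holds:
\begin{itemize}
\item[(a)] $\|P^{cu}\xi\|\le\kappa\|\xi\|$;
\item[(b)] there is $p\in\E_\eps$ with $\|p-e\|\le\kappa$ and $\|u_j-p\|\le\kappa\lambda^{|j|}$ for all $j\le0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $k=\dim E^u$. If $k\ge1$, choose $\theta$ so that $\omega_k(e)>1$. We use the spaces $\U^k$ and $\U^{k+1}$.

Let $m\in\{k,k+1\}$, $m\ge1$. Consider sequences $\eps_n\to0$, $u_0^n\to e$, and elements $w^n$ of the corresponding spaces $\U^m$ with $\|w_0^n\|=1$. By Lemmas \ref{orb} and \ref{maxp}, a subsequence converges for each $j$ to a backward orbit of $L$ with $\|w_j\|\le C\omega_m(e)^j$. This orbit lies in $E^m(e)$. Since the dimensions agree, the orthogonal projection onto $U^m$ tends in norm to the one onto $E^m(e)$ as $(\eps,u_0)\to(0,e)$. The same argument gives $r'>0$ such that
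\begin{equation}\label{back}
\|w_{-1}\|\le\lambda\|w_0\|\qquad\text{if }w\in\U^k,\ \eps\le r',\ \|u_0-e\|\le r'.
\end{equation}

Suppose that $\dot u\notin\U^k$. Then $\xi\perp U^k$ by Lemma \ref{tang}. If $\dot u\notin\U^{k+1}$, the same lemma gives $\xi\perp U^{k+1}$. If $\dot u\in\U^{k+1}$, then $U^{k+1}=U^k\oplus\R\dot u_0$, and again $\xi\perp U^{k+1}$ because $\xi\perp\dot u_0$. As $E^u\oplus E^c\subset E^{k+1}(e)$, we get (a) for small $r_\kappa$, and with it the bound on $P^u\xi$.

Suppose that $\dot u\in\U^k$. Apply \eqref{back} to the shifted orbits. As long as $u_j,\dots,u_0\in B(e,r')$, we get
\[
\|u_j-u_{j-1}\|\le C\|\dot u_{j-1}\|\le C\lambda^{|j|}\|\dot u_0\|.
\]
By Lemma \ref{orb}(b), $\|\dot u_0\|$ is small when $r_\kappa$ is. Hence the backward orbit never leaves $B(e,r')$, and it converges to a fixed point as stated in (b). If $k\ge1$ and $r_\kappa$ is small, then $\omega_k(u_j)>1$ for all $j\le0$, so $\Omega_j\le1$. Lemma \ref{tang} gives $\xi\perp U^k$, and the bound on $P^u\xi$ follows.
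\end{proof}

The next lemma turns information on normals into points of the set. It is in the spirit of Bony's invariance theorem \cite{Bo}.

\begin{lem}\label{move}
Let $X\subset H$ be compact, $P$ an orthogonal projection, $0<\kappa\le1$, $a\in X$ and $v\in PH$. Let $\mathcal O$ be an open set containing the closed balls of center $a+tv$ and radius $\kappa t\|v\|$, for $0\le t\le1$. Assume that $\|P\xi\|\le\frac\kappa3\|\xi\|$ for all normals at points of $X\cap\mathcal O$. Then there is $a'\in X$ with
\[
P(a'-a)=v,\qquad \|a'-a-v\|\le\kappa\|v\|.
\]
\end{lem}

\begin{proof}
Let $v\ne0$, and assume first that $X\cap\overline B(a,3\|v\|)\subset\mathcal O$. Let $a'$ minimize on $X$ the function
\[
J(a')=\|P(a'-a)-v\|+\frac{\|(I-P)(a'-a)\|^2}{\kappa^2\|v\|}.
\]
From $J(a')\le J(a)=\|v\|$ we get $\|(I-P)(a'-a)\|\le\kappa\|v\|$ and $\|a'-a\|\le3\|v\|$. If $P(a'-a)\ne v$, then $\xi=-\nabla J(a')$ is a normal with $\|P\xi\|=1$ and $\|(I-P)\xi\|\le2/\kappa$. This contradicts the hypothesis.

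In general, the union of the balls in the statement has positive distance from $X\setminus\mathcal O$. So we can apply the first case $N$ times to $v/N$, with $N$ large.
\end{proof}

\section{Rate of the distance of attractors}\label{s7}

We treat both semidistances together. Let $(F,G)$ be either $(T_\eps,T_0)$ or $(T_0,T_\eps)$, with $\eps>0$. Denote the corresponding attractors and equilibria by $\A_F,\A_G,\E_F,\E_G$, and put
\[
\rho(u)=\delta(u,\A_G),\qquad \tau=\eps^2+\delta(\E_F,\A_G).
\]
By Lemma \ref{maps} and the invariance of $\A_G$,
\begin{equation}\label{onestep}
\rho(Fu)\le C(\rho(u)+\eps^2),\qquad u\in\A_F.
\end{equation}
The key point is that, near an equilibrium, $\rho$ cannot reach a new maximum that is small but much larger than $\tau$.

\begin{prop}\label{record}
There are $\sigma>0$ and $C_1\ge1$ such that the following holds for small $\eps$. If $u$ is an orbit in $\A_F$ with
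\[
\delta(u_0,\E_0)\le\sigma,\qquad \sup_{j\le0}\rho(u_j)\le\rho(u_1)\le\sigma,
\]
then $\rho(u_1)\le C_1\tau$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of such orbits, with the order of the pair $(F,G)$ fixed, along which
\[
\eps\to0,\qquad u_0\to e\in\E_0,\qquad \rho(u_1)\to0,\qquad \tau=o(\rho(u_1)).
\]
We omit its index $n$. The symbol $o(\cdot)$ refers to $n\to\infty$, and all assertions are made for large $n$. We use the notation of Proposition \ref{normal} at $e$.

\medskip\noindent\emph{Step 1. The nearest point.}
Let $v$ be an orbit in $\A_G$ such that $D:=\|u_0-v_0\|=\rho(u_0)$. Then $D\to0$, and $\tau=o(D)$ by \eqref{onestep}. The unit vector $\xi=(u_0-v_0)/D$ is normal to $\A_G$ at $v_0$, so $P^u\xi\to0$. Moreover,
\[
D\le\rho(u_1)\le\|Fu_0-Gv_0\|\le D\|L\xi\|+o(D).
\]
Since $L$ contracts $E^s$, the component of $\xi$ in $E^s$ also tends to zero. If $E^c=\{0\}$, this is already a contradiction. Otherwise, along a subsequence, $\xi$ tends to a unit vector $\varphi$ spanning $E^c$. The last display and Proposition \ref{normal}(b) then give $p\in\E_G$ with
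\begin{equation}\label{pin}
p\to e,\qquad \|v_j-p\|\le o(1)\lambda^{|j|},\qquad \rho(u_j)\le2D\qquad(j\le0).
\end{equation}

Write $w=w^u+w^c\varphi+w^s$, and let $\mathcal C=\{w:w^u=0,\ w^c>0,\ \|w^s\|\le w^c/2\}$. On $\mathcal C$ we have $(\xi,w)\ge\|w\|/2$. If also $v_0+w\in\A_G$, then $D^2\le\|D\xi-w\|^2\le D^2-D\|w\|+\|w\|^2$. Thus
\begin{equation}\label{hole}
w\in\mathcal C,\quad v_0+w\in\A_G\quad\Longrightarrow\quad\|w\|\ge D.
\end{equation}

\medskip\noindent\emph{Step 2. Local tools.}
Put $\vartheta=\sqrt\lambda$ and fix $\kappa>0$, small in terms of $\lambda$. The symbol $O(\kappa)$ denotes a number or vector bounded by $\kappa$ times a constant depending only on $\lambda$. Fix $r>0$ so that $F-L$ and $G-L$ are $\kappa$-Lipschitz on $\mathcal B=\overline B(e,2r)$. Then fix $R\in(0,r/4)$ so that Proposition \ref{normal} holds on $B(e,4R)$ with the constant $\min\{\kappa/3,r/2\}$. None of these numbers depends on $n$. Inside $B(e,4R)$, Lemma \ref{move} applies to $\A_G$ with $P=P^u$.

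For $T\in\{F,G\}$, Lemma \ref{center} gives a center curve $\gamma_T$ and an increasing homeomorphism $h_T$ of $\R$. They satisfy
\begin{gather}
\gamma_T(s)-\gamma_T(s')=(s-s')(\varphi+O(\kappa)),\qquad T\gamma_T(s)=\gamma_T(h_T(s))\quad(|s|\le r),\label{cm1}\\
\sup\|\gamma_F-\gamma_G\|+\sup|h_F-h_G|\le C\eps^2.\label{cm2}
\end{gather}
Here $\gamma_T([-r,r])\subset\mathcal B$, because $\gamma_{T_0}(0)=e$. The curve contains all fixed points of $T$ in $\mathcal B$. In particular $p=\gamma_G(s_p)$, with $s_p\to0$.

Let $j<0$, $w\in\mathcal C$, $w^c\le2R$ and $v_j+w\in\A_G$. Then $G(v_j+w)=v_{j+1}+Lw+O(\kappa)w^c$. We remove the unstable part of the error by Lemma \ref{move}, and obtain $\hat w$ with
\begin{equation}\label{steer}
v_{j+1}+\hat w\in\A_G,\qquad \hat w=Lw+O(\kappa)w^c,\qquad \hat w\in\mathcal C.
\end{equation}

Finally, consider the $3$-Lipschitz functions
\[
\Psi_1(w)=w^c+\|w^s\|-\|w^u\|,\qquad \Psi_2(w)=w^c+2\|w^s\|-\tfrac12\|w^u\|.
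\]
Put $|w|_*=\|w^s\|+\|w^u\|$. Then $\Psi_i(Lw)\le\Psi_i(w)-\frac{1-\lambda}2|w|_*$ and $\|w\|\le|\Psi_i(w)|+3|w|_*$. If $18\kappa\le1-\lambda$ and $\|w'-Lw\|\le\kappa\|w\|$, it follows that $\Psi_i(w')\le\Psi_i(w)+3\kappa|\Psi_i(w)|$. Taking positive parts,
\begin{equation}\label{psi}
\Psi_i^+(Ta-Ta')\le(1+3\kappa)\Psi_i^+(a-a'),\qquad a,a'\in\mathcal B,\quad T\in\{F,G\}.
\end{equation}

\medskip\noindent\emph{Step 3. We have $h_G(s)<s$ for $s_p<s\le r$.}
If $h_G(s)\ge s$, then $h_G^{-1}$ maps $[s_p,s]$ into itself. So $\gamma_G([s_p,s])\subset\A_G$. Keep $n$ fixed and let $N$ be large. By \eqref{pin}, \eqref{cm1} and $\lambda<\vartheta$,
\[
\gamma_G(s_p+\vartheta^N)=v_{-N}+\vartheta^N(\varphi+O(\kappa)).
\]
Lemma \ref{move} with $P=P^u$ gives $w\in\mathcal C$ with $w^c\le2\vartheta^N$ and $v_{-N}+w\in\A_G$. After $N$ applications of \eqref{steer} we have $w\in\mathcal C$ with $v_0+w\in\A_G$ and $w^c\le2(\vartheta+O(\kappa))^N$. As $N\to\infty$, this contradicts \eqref{hole}.

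\medskip\noindent\emph{Step 4. The attractor lies on one side of the orbit $v$.}
We claim that
\begin{equation}\label{corner}
\Psi_2(a-v_j)\le0\qquad\text{for all }j\le0,\quad a\in\A_G\cap B(e,\kappa R).
\end{equation}
Let $\mathcal O_j=\{a\in B(e,4R):\Psi_2(a-v_j)>0\}$. We first show that alternative (b) of Proposition \ref{normal} cannot occur in $\mathcal O_j$. Suppose it holds for an orbit $(a_i)$, with limit $p'$. By Step 3, $p'=\gamma_G(s')$ with $s'\le s_p$, so $\Psi_2(p'-p)\le0$. Hence $\Psi_2(a_i-v_{i+j})\le C\lambda^{|i|}$ for $i\le0$. By \eqref{psi},
\[
\Psi_2^+(a_0-v_j)\le C\big((1+3\kappa)\lambda\big)^{|i|}\to0\qquad\text{as }i\to-\infty,
\]
and so $a_0\notin\mathcal O_j$. Therefore Lemma \ref{move} applies in each $\mathcal O_j$ with $P=P^{cu}$.

Suppose that \eqref{corner} fails for some $a$ and $j$. Apply Lemma \ref{move} at $a$ with the vector $R\varphi$. The required balls lie in $\mathcal O_j$, since $\Psi_2(w+t\varphi)=\Psi_2(w)+t$ and $3\kappa<1$. We obtain a point $e+R(\varphi+O(\kappa))$ of $\A_G$. By \eqref{pin} and Lemma \ref{move} with $P=P^u$, for every $N$ there is then $w\in\mathcal C$ with $w^c\le2R$ and $v_{-N}+w\in\A_G$.

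Apply \eqref{steer}, and then Lemma \ref{move} with the vector $-(1-\vartheta)w^c\varphi$. The latter is allowed, because $\Psi_2(\cdot-v_{-N+1})\ge(\vartheta+O(\kappa))w^c>0$ on the required balls. We get a point $v_{-N+1}+\tilde w\in\A_G$ with
\[
\tilde w^u=0,\qquad \tilde w=\vartheta w^c\varphi+Lw^s+O(\kappa)w^c .
\]
Since $\lambda<\vartheta$, we have $\tilde w\in\mathcal C$. After $N$ repetitions we reach $w\in\mathcal C$ with $v_0+w\in\A_G$ and $w^c\le2R(\vartheta+O(\kappa))^N$. For large $N$ this contradicts \eqref{hole}, and \eqref{corner} is proved.

Let $\mathcal B'=B(e,\kappa R/3)$. The points of $\A_G$ nearest to a point of $\mathcal B'$ lie in $B(e,\kappa R)$. So \eqref{corner}, and its limit as $j\to-\infty$, give
\begin{equation}\label{lower}
\Psi_2(a-v_j)\le3\rho(a),\qquad \Psi_2(a-p)\le3\rho(a)\qquad(a\in\mathcal B',\ j\le0).
\end{equation}

\medskip\noindent\emph{Step 5. The direction of the center dynamics of $F$.}
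Let $s_1=s_p+D/2$ and $s_2=\kappa R/6$. For $s\in[s_1,s_2]$, by \eqref{cm1}, \eqref{cm2} and $\eps^2=o(D)$,
\begin{equation}\label{qp}
\gamma_F(s)-p=(s-s_p)(\varphi+O(\kappa)).
\end{equation}
Then \eqref{lower} gives $\rho(\gamma_F(s))\ge D/12>\tau$. So $\gamma_F(s)\notin\E_F$, that is, $h_F(s)\ne s$ on $[s_1,s_2]$.

Next, $h_F(s_2)\le s_2$. Indeed, $s_2$ and $h_{T_0}$ do not depend on $n$, and $h_G(s_2)<s_2$ by Step 3. If $G=T_0$, the inequality follows from \eqref{cm2} for large $n$. If $F=T_0$, it follows by letting $n\to\infty$. We conclude that $h_F(s_1)<s_1$.

Put $q=\gamma_F(s_1)$. Then $Fq-q=-t(\varphi+O(\kappa))$ for some $t>0$, and hence
\begin{equation}\label{push}
\Psi_1(w+Fq-q)\le\Psi_1(w)\qquad\text{for all }w\in H.
\end{equation}

\medskip\noindent\emph{Step 6. A barrier.}
For $j\le0$ put $\tilde v_j=v_j+q-p$ and $w_j=u_j-\tilde v_j$. For $j<0$,
\[
w_{j+1}=(Fu_j-F\tilde v_j)+(Fq-q)+\zeta_j,\qquad \zeta_j=(F\tilde v_j-Fq)-(Gv_j-Gp).
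\]
Since $\tilde v_j-q=v_j-p$, the derivative estimates of Lemma \ref{maps} and \eqref{pin} give
\[
\|\zeta_j\|\le C(\|q-p\|+\eps^2)\|v_j-p\|\le o(D)\lambda^{|j|}.
\]
Assume that $u_j,\dots,u_0\in\mathcal B'$, which is true for $j=0$. Then \eqref{psi}, \eqref{push} and $(1+3\kappa)\lambda<1$ yield
\[
\Psi_1^+(w_0)\le(1+3\kappa)^{|j|}\Psi_1^+(w_j)+o(D),
\]
uniformly in $j$. By \eqref{qp} and $\xi\to\varphi$, both $q-p$ and $w_0$ have the form $\frac D2(\varphi+O(\kappa))$. Hence $\Psi_1(w_0)\ge D/4$, which forces $\Psi_1(w_j)>0$. Adding $q-p$ to $w_j$, and using \eqref{lower} and \eqref{pin}, we find
\begin{equation}\label{trap}
D/4\le\Psi_1(u_j-v_j)\le\Psi_2(u_j-v_j)\le3\rho(u_j)\le6D .
\end{equation}
Since $\Psi_2(w)-\Psi_1(w)=\|w^s\|+\frac12\|w^u\|$, this implies $\|u_j-v_j\|\le CD$. So $\|u_j-e\|=o(1)$ uniformly in $j$, and $u_{j-1}\in\mathcal B'$ by Lemma \ref{orb}(b).

By induction, \eqref{trap} holds for all $j\le0$. Since $u_j$ approaches $\E_F$ as $j\to-\infty$, we get $\delta(\E_F,\A_G)\ge D/12$. This contradicts $\tau=o(D)$.
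\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $u$ be an orbit in $\A_F$, and put $\bar\rho_j=\max\{C_1\tau,\sup_{i\le j}\rho(u_i)\}$. Since $u_j$ approaches $\E_F$, we have $\bar\rho_j=C_1\tau$ for very negative $j$. By \eqref{onestep}, $\bar\rho_{j+1}\le C_2\bar\rho_j$ with a uniform $C_2\ge1$. By Proposition \ref{record}, $\bar\rho_{j+1}=\bar\rho_j$ whenever $\delta(u_j,\E_0)\le\sigma$ and $C_2\bar\rho_j\le\sigma$.

By Lemma \ref{orb}(a) and (c), at most $N$ indices satisfy $\delta(u_j,\E_0)>\sigma$, with $N$ independent of $\eps$ and of the orbit. If $C_2^{N+1}C_1\tau\le\sigma$, induction gives $\bar\rho_j\le C_2^NC_1\tau$ for all $j$. Otherwise $\tau$ is bounded below, and $\rho\le C\tau$ on $\A_F$ because the attractors are uniformly bounded.

(ii) Let $\dist_\eps$ be the Hausdorff distance for $\|\cdot\|_\eps$. For $u\in\A_\eps$ and $\tilde u\in\A_0$, Lemma \ref{maps} gives $\|MT_\eps u-T_0\tilde u\|_\eps\le C(\eps^{3/2}+\|u-\tilde u\|)$. By invariance and (i),
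\begin{equation}\label{avg}
\dist_\eps(M\A_\eps,\A_0)\le C(\eps^{3/2}+\eta(\eps)).
\end{equation}
Put $\Theta_\eps=\max_{u\in\A_\eps}\|u-Mu\|_\eps$. Then \eqref{orth} and \eqref{avg} give
\begin{equation}\label{sand}
(1-C\eps)\Theta_\eps\le\dist_\eps(\A_\eps,\A_0)\le\Theta_\eps+C(\eps^{3/2}+\eta(\eps)).
\end{equation}
On $\A_\eps$ we have $A_\eps u=h$ with $h=f(u)-u_t$. By Lemma \ref{orb}, $\|h\|_\eps\le C$, so $\|h-Mh\|\le C\eps$. Thus Lemma \ref{corr} applies, and $\Theta_\eps\le C\eps$.

Consider a sequence $\eps\to0$ with $\eta(\eps)\le\eps$. By \eqref{avg}, any sequence of points of $M\A_\eps$ has a subsequence converging in $H^1$ to a point of $\A_0$, and every point of $\A_0$ is the limit of such a sequence. Lemma \ref{corr} gives $\Theta_\eps/\eps\to\Lambda$. For the other values of $\eps$ we have $|\Theta_\eps-\Lambda\eps|\le C\eps\le C\eta(\eps)$. In both cases (ii) follows from \eqref{sand}.

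(iii) The upper bounds follow from (i) and (ii). Both rescaled distances are at least $\eta(\eps)$, so for the lower bounds it suffices to consider sequences with $\eta(\eps)\le\eps$. Along them $\Theta_\eps/\eps\to\Lambda>0$, which settles the $H^1$ case. Let $v_0\in\A_0$ attain $\Lambda$, and choose $u\in\A_\eps$ with $Mu\to v_0$ in $H^1$. Since $\delta(u,\A_0)\ge\|u-Mu\|$, Lemma \ref{corr} gives $\liminf\eps^{-2}\delta(u,\A_0)\ge\|v_0'\chi\|>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{deg}]
For $\alpha\in\R$ and $\zeta\in H$, let $v(\alpha,\zeta)$ solve
\[
-\tfrac1g(gv')'+\mu v=Mf(v+\zeta),\qquad v(0)=\alpha,\quad v'(0)=0.
\]
By Gronwall's inequality, $v$ is globally Lipschitz from $\R\times H$ to $C^1[0,1]$. By Proposition \ref{lin} and the contraction principle, the equation
\[
\zeta=(A_\eps^{-1}-A_0^{-1}M)f\big(v(\alpha,\zeta)+\zeta\big)
\]
has a unique solution, which is continuous in $\alpha$ and has norm at most $C\eps^2$. For this $\zeta$ put $U_\eps(\alpha)=v+\zeta$ and $S_\eps(\alpha)=v'(1)$. Then
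\[
\|U_\eps(\alpha)-U(\cdot\,;\alpha)\|+|S_\eps(\alpha)-S(\alpha)|\le C\eps^2 .
\]
Moreover $\E_\eps=\{U_\eps(\alpha):S_\eps(\alpha)=0\}$, as one sees by splitting $u=A_\eps^{-1}f(u)$ into $v=A_0^{-1}Mf(u)$ and $\zeta=u-v$. This also shows that the zeros of $S_\eps$ lie in a fixed bounded interval.

At these zeros $|S|\le C\eps^2$, so they lie within $C\eps^{2/m}$ of zeros of $S$. If $S$ changes sign at $\alpha_0$, then $S_\eps$ has opposite signs at $\alpha_0\pm C\eps^{2/m}$ for a large $C$, and so it vanishes in between. Constant equilibria belong to every $\E_\eps$. Theorem \ref{main} now gives the assertions.
\end{proof}

\begin{re}\label{const}
Suppose that all limit points of $\E_\eps$, as $\eps\to0$, are constant hyperbolic equilibria of Morse index at most one. Then, for small $\eps$, $\A_\eps$ is the attractor of $\dot s=f(s)-\mu s$. Indeed, such a constant is fixed by every $T_\eps$. By Lemma \ref{maps} it is the only fixed point in a neighborhood independent of $\eps$, and it is hyperbolic with the same index. The first eigenfunction is constant, so its unstable manifold is a point or an interval of constants. The attractor is the union of these manifolds.
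\end{re}

\begin{proof}[Proof of Corollary \ref{hyp}]
Corollary \ref{deg} with $m=1$ gives $\eta(\eps)\le C\eps^2$. So Theorem \ref{main} covers the case $\Lambda>0$. Let $\Lambda=0$.

If $V\equiv0$, then $A_\eps$ commutes with $M$ by \eqref{split}, and it coincides with $A_0$ on $H_0$. The function $w=u-Mu$ satisfies $\frac12\frac d{dt}\|w\|^2\le(K-c\eps^{-2})\|w\|^2$. Hence $w=0$ on $\A_\eps$, and $\A_\eps=\A_0$.

If $V\not\equiv0$, then $\beta>0$ on an interval, and all elements of $\A_0$ are constant there. By Remark \ref{Lpos}, all equilibria are constant. If one had index at least two, the second eigenfunction of $A_0$ would be tangent to $\A_0$. It would then be constant on that interval, which its differential equation forbids. Thus Remark \ref{const} applies, also for $\eps=0$, and $\A_\eps=\A_0$.
\end{proof}

\appendix

\section{Appendix: Center curves}\label{appA}

We include the standard Lyapunov--Perron construction in the form used above. The notation is that of Steps 1 and 2 in the proof of Proposition \ref{record}.

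\begin{lem}\label{center}
Let $\kappa$ be small in terms of $\lambda$, and let $T-L$ be $\kappa$-Lipschitz on $\mathcal B$. There are a curve $\gamma_T:\R\to H$ and an increasing homeomorphism $h_T$ of $\R$ such that:
\begin{itemize}
\item[(i)] $(\gamma_T(s)-e)^c=s$ and $\gamma_T(s)-\gamma_T(s')=(s-s')(\varphi+O(\kappa))$;
\item[(ii)] $T\gamma_T(s)=\gamma_T(h_T(s))$ if $\gamma_T(s)\in\mathcal B$, and the curve contains all fixed points of $T$ in $\mathcal B$;
\item[(iii)] for two such maps, $\sup\|\gamma_T-\gamma_{T'}\|+\sup|h_T-h_{T'}|\le C\sup_{\mathcal B}\|T-T'\|$.
\end{itemize}
\end{lem}

\begin{proof}
Move the origin to $e$. Let $\pi$ be the nearest point projection onto $\mathcal B$. The map $N=(T-L)\circ\pi$ is bounded and $\kappa$-Lipschitz on $H$. Consider the sequences $(u_j)_{j\in\Z}$ with finite norm $\sup_j\vartheta^{|j|}\|u_j\|$. Such a sequence is an orbit of $L+N$ with $u_0^c=s$ if and only if
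\[
u_j=\Big(s+\sum_{i=0}^{j-1}N(u_i)^c\Big)\varphi+\sum_{i<j}L^{j-1-i}N(u_i)^s-\sum_{i\ge j}L^{j-1-i}N(u_i)^u,
\]
where $\sum_{i=0}^{j-1}$ means $-\sum_{i=j}^{-1}$ for $j<0$. Since $\lambda<\vartheta<1$, the right side is a contraction with constant $O(\kappa)$. Let $\gamma_T(s)$ be the term $u_0$ of its fixed point, and put $h_T(s)=s+N(\gamma_T(s))^c$.

The Lipschitz dependence of the fixed point on $s$ and $N$ gives (i) and (iii). It also shows that $h_T-\mathrm{id}$ has Lipschitz constant $O(\kappa)$. Uniqueness, applied to shifted and to constant sequences, gives (ii).
\end{proof}

\section{Appendix: Proof of Proposition \ref{examples}}\label{appB}

\begin{proof}[Proof of (a)]
Take a channel that is symmetric under $x\mapsto1-x$ and has $V\not\equiv0$. Parity of functions on $Q$ refers to this reflection. Let $\mu+\nu$ be the second eigenvalue of $A_0$. Its eigenfunction $\psi$ is odd, and $\psi'\chi\ne0$. Take $f(s)=(\mu+\nu)s-s^m$.

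If $u$ solves \eqref{limit} and $\bar u$ is its mean over $Q$, then
\[
\tfrac12\tfrac d{dt}\|u-\bar u\|^2\le-(u^m-\bar u^m,u-\bar u)\le-c\|u-\bar u\|^{m+1}.
\]
So $\A_0$ consists of constants, and $\A_0\subset\A_\eps$. Together with Lemma \ref{orb}(b), this gives $\eta(\eps)\to0$.

Let $q_\eps(u)=a_\eps(u,u)-(\mu+\nu)\|u\|^2$. By Proposition \ref{lin}, the second eigenvalue of $A_\eps$ is $\mu+\nu+O(\eps^2)$. Hence $q_\eps(u)\ge-C\eps^2\|u\|^2$ for odd $u$. Choose a bounded odd $\phi\in Y\cap H^1(Q)$ close to $\psi'\chi$ in $Y$. By \eqref{split},
\[
q_\eps(\psi+\eps^2\phi)=\eps^2\big(\|\nabla_\y\phi\|^2-2\ell_\psi(\phi)\big)+O(\eps^4)\le-c\eps^2 .
\]
Let $u$ minimize $\frac12q_\eps(u)+\frac1{m+1}\int_Qu^{m+1}$ among odd functions. By symmetry, $u$ is an equilibrium. Testing with a small multiple of $\eps^{2/(m-1)}(\psi+\eps^2\phi)$ shows that the minimum is at most $-c\,\eps^{2+4/(m-1)}$. It is also at least $-C\eps^2\|u\|^2$. Since $u$ is orthogonal to the constants, $\delta(u,\A_0)\ge\|u\|\ge c\,\eps^{2/(m-1)}$.
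\end{proof}

\begin{proof}[Proof of (b)]
Let $Q=\{0<x<1,\ y_0(x)<y<y_0(x)+1\}$. Then $g\equiv1$ and $\beta=y_0'^2$. The limit equation does not depend on $y_0$, which we choose last.

Let $f_*$ be smooth and odd, with $f_*'(0)>0$, $f_*>0$ on $(0,1)$ and $f_*(s)=1-s^3$ for $s\ge\frac12$. For any $\theta>0$ we can arrange that $F_*(s)=\int_0^sf_*\le\theta s^2$ on $[0,\frac12]$. The solution of $U''+f_*(U)=0$ with amplitude $\alpha\in(0,1)$ has half period
\[
\mathcal P(\alpha)=\sqrt2\int_0^\alpha\big(F_*(\alpha)-F_*(s)\big)^{-1/2}ds .
\]
We have $\mathcal P\ge\sqrt{2/\theta}$ on $(0,\frac12]$ and $\mathcal P(\alpha)\to\infty$ as $\alpha\to1$, while $\mathcal P(\frac34)$ is bounded independently of $\theta$. So for small $\theta$, $\mathcal P$ has a minimum $\mathcal P_*<\sqrt{2/\theta}$, attained on a compact set $Z\subset(\frac12,1)$.

Put $\tilde f=\mathcal P_*^2f_*$ and $f(s)=\mu s+\tilde f(s)$. Then $S\le0$ on $(0,1)$, with equality exactly on $Z$. The equilibria of \eqref{limit} are $0$, $\pm1$ and $\pm U(\cdot\,;\alpha)$ for $\alpha\in Z$. The constants are hyperbolic of index at most one, because $\tilde f'(\pm1)<0$ and $\pi/\sqrt{\tilde f'(0)}=\mathcal P(0+)/\mathcal P_*>1$.

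For $\alpha\in Z$ let $e=U(\cdot\,;\alpha)$ and $\varphi=\partial_\alpha U(\cdot\,;\alpha)$. Then $\varphi'(1)=S'(\alpha)=0$. Differentiating $U(\mathcal P(\alpha)/\mathcal P_*;\alpha)=-\alpha$ gives $\varphi(1)=-1$. Also $e''(0)=-\tilde f(\alpha)<0$ and $\varphi''(0)=-\tilde f'(\alpha)>0$. So there is $x_0>0$ such that $e'\varphi'<0$ on $(0,x_0)$ for all $\alpha\in Z$. Choose $y_0$ smooth, with $y_0'\not\equiv0$ supported in $(0,x_0)$.

Suppose that equilibria $u\in\E_\eps$ converge to such an $e$ along a sequence $\eps\to0$. Put $v=Mu$ and $w=u-v$. By Lemma \ref{maps}, $v\to e$ in $H^1$. Put $r_1=\int_{\partial\Gamma_x}Vw$ and $J=v'-r_1$. Testing the equation with functions of $x$ and using \eqref{split}, we get
\[
v'=J+r_1,\qquad J'=-\tilde f(v)+r_2,\qquad J(0)=J(1)=0,
\]
where $r_2=\tilde f(v)-M\tilde f(v+w)$. By Lemma \ref{corr}, $\eps^{-2}r_1\rightharpoonup\beta e'$ in $L^2$ and $\|r_2\|_{L^1}\le C\|w\|^2\le C\eps^4$.

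Let $U=U(\cdot\,;v(0))$. By Gronwall's inequality and compactness, $\eps^{-2}(v-U,J-U')$ converges uniformly to the solution of
\[
X'=W+\beta e',\qquad W'=-\tilde f'(e)X,\qquad X(0)=W(0)=0 .
\]
Since $(W\varphi-X\varphi')'=-\beta e'\varphi'$, we get $W(1)=\int_0^1\beta e'\varphi'<0$. But $W(1)=-\lim\eps^{-2}S(v(0))\ge0$, a contradiction.

As $f$ is odd, $-e$ is not a limit of equilibria either. By Remark \ref{const}, $\A_\eps$ consists of constants for small $\eps$. Since $\E_0$ contains the nonconstant function $e$, we have $\eta(\eps)\ge c$.
\end{proof}

\end{document}
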